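# Multiply Balanced Connected Graph Partitioning

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much connectivity is needed to partition a graph into $k$ connected subgraphs that are approximately balanced in $d$ objectives at once. Let $G$ be a graph with $d$ types of nodes, each of size at least $Ck\delta^{-2}\log(kd)$, where $C$ is an absolute constant. We show that if $G$ is $C(k^2+k\log(d/\delta))$-connected, then it has a partition into $k$ connected parts, each containing a $(1\pm\delta)/k$ fraction of every type. The bound does not depend on the size of $G$. For fixed $\delta$, it is optimal up to a constant factor whenever $d$ is at least a constant multiple of $k^2$. In particular, the threshold for any fixed number of parts is $\Theta(\log d)$. The result extends to arbitrary positive and negative node weights and to prescribed terminals. The main tool is a structural theorem: by contracting only light connected sets, every highly connected graph can be reduced to a highly connected core of bounded size in which every remaining node has many neighbors.

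## 1 Introduction

When a network is divided into regions that must operate on their own, each region has to be connected and needs its share of several resources. An island of a power grid, for example, needs generation, load and infrastructure in roughly the proportions of the whole grid. Without the connectivity requirement, a random partition balances many resources simultaneously. We ask how well connected the network must be for a connected partition to do as well.

For one objective, the answer is classical. Győri [12] and Lovász [18] proved that a $k$-connected graph has a partition into $k$ connected parts of prescribed sizes. A weighted version appears in [6], and a polynomial-time algorithm was recently found by Hajiaghayi et al. [13].

For several objectives, the known results with connectivity independent of $|V|$ concern two parts. Nagamochi et al. [20] showed that two sets of nodes can be bisected in a 3-connected graph. Ishii et al. [15] bisected three sets in 4-connected graphs that contain a $K_4$, and disproved the conjecture that $(d+1)$-connectivity suffices to bisect $d$ sets. Motivated by islanding, Soltan, Yannakakis and Zussman [22] balanced supply/demand together with size in 2- and 3-connected graphs. They asked for an extension to more parts. They also asked under what conditions a graph with many types of nodes can be split into large connected parts that approximately preserve the proportions of the types.

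The best general bound that we are aware of follows from the sampling theorem of Censor-Hillel et al. [4]: if the connectivity is $\Omega(k^2\log|V|)$, then the parts of a random partition are connected. This approach makes every part a connected dominating set, and for such partitions a factor $\log|V|$ is unavoidable [5].

Our results and methods are as follows. In Section 2, we define the problem and give two obstructions. They show that connectivity $\Omega(k\log d)$ and, when there are many types, $\Omega(k^2)$ is necessary. In Section 3, we prove the main result (Theorem 2): connectivity $O(k^2+k\log(d/\delta))$ suffices to balance $d$ real weight functions up to relative error $\delta$ and the weight of a few nodes.

First, in Section 3.1, we treat graphs with a small highly connected core. We color part of the graph at random and connect each color class by a random spanning tree. Then, in Section 3.2, we show that every highly connected graph can be contracted to such a graph without creating heavy nodes (Theorem 1). This step removes the dependence on $|V|$, and it is the main part of the proof. Finally, in Section 4, we obtain the sharp threshold for graphs with many types of nodes, which answers the second question of [22] mentioned above.

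Notation and the published results that we use (Facts 1–6) are collected in Appendix A. Proofs omitted from the body are in Appendix B.

## 2 Limits on Balancing Many Objectives

Throughout, $k\ge2$ and $0<\delta<1$. A *connected $k$-partition* of $G=(V,E)$ is a partition $(V_1,\dots,V_k)$ of $V$ in which every $G[V_i]$ is connected.

**Definition 1.** Given weight functions $p_1,\dots,p_d:V\to\mathbb R$, a connected $k$-partition is *$(\delta,b)$-balanced* if for all $i$ and $j$,
$$\Big|p_j(V_i)-\frac{p_j(V)}k\Big|\le\frac\delta k\|p_j\|_1+b\|p_j\|_\infty .$$
A *type* is a set $T\subseteq V$. It is *split $\delta$-evenly* if $\big||V_i\cap T|-|T|/k\big|\le\delta|T|/k$ for all $i$.

The first obstruction is a variant of the standard example for packing dominating sets [5].

**Observation 1.** For all $d\ge4$ and $s\ge1$, there is a $\lfloor k/2\rfloor\lfloor\log_4d\rfloor$-connected graph with at most $d$ disjoint types of size $s$ such that no connected $k$-partition splits all of them $\delta$-evenly.

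*Proof.* Let $t=\lfloor\log_4d\rfloor$ and $r=\lfloor k/2\rfloor$. Take a clique made of $2t$ groups of $r$ nodes. For each choice of $t$ groups, add a type of $s$ new nodes adjacent to all nodes in these groups. The graph is $tr$-connected and has $\binom{2t}t\le d$ types.

A connected part that meets every type must meet every union of $t$ groups. Hence it meets at least $t+1$ groups. So $k$ such parts need $k(t+1)>2tr$ nodes of the clique. ∎

**Observation 2.** Let $\kappa=\lfloor k^2/2\rfloor$ and $s\ge\kappa$. There is a $\kappa$-connected graph with $\kappa+s$ disjoint types of size $s$ such that no connected $k$-partition splits all of them $\delta$-evenly.

*Proof.* Take a set $X$ of $\kappa$ nodes and $s$ disjoint cliques of size $\kappa+s$. Join each clique to $X$ by a matching of size $\kappa$. The types are the neighborhood of each $x\in X$ and the set of unmatched nodes of each clique. After deleting fewer than $\kappa$ nodes, some clique is intact and every clique keeps a matching edge. So the graph is $\kappa$-connected.

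Suppose that all types are split $\delta$-evenly. Each part meets every clique, so it contains both ends of at least $s$ matching edges. It contains fewer than $2s/k$ neighbors of any $x\in X$. Hence each part contains more than $k/2$ nodes of $X$, which is impossible. ∎

**Remark.** Exact splitting requires connectivity linear in $d$, even for $k=2$. Join two copies of $K_{d+1}$ by $d-1$ disjoint edges. As types, take these edges and the two unmatched nodes of the first copy. In an exact bisection, both parts meet the first copy and neither contains a joining edge. So one of them is disconnected.

## 3 Balancing Many Objectives

**Definition 2.** A *$q$-core* of a graph $H$ is a $q$-connected subgraph $K$ such that every node of $H$ has at least $q$ neighbors in $K$.

We first treat graphs that have a small core.

### 3.1 Graphs with a Small Core

A random color class need not be connected. The next lemma shows that its components can be joined through single nodes in many ways. This is a form of the semi-connectivity of [4]. The proof borrows from the analysis of Steiner tree packing in [3, 9].

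**Lemma 1.** Let $K$ be $q$-connected with $n$ nodes, and let $S$ contain each node independently with probability $1/(8k)$. Put $r=\lfloor q/(100k)\rfloor$. With probability at least $1-2ne^{-q/(128k)}$:

1. every node of $K$ has a neighbor in $S$;
2. there is a multigraph on the components of $K[S]$, with at least $r$ edges in every cut, whose edges are distinct nodes of $K-S$, each adjacent in $K$ to both of its ends.

*Proof.* Write $S=S'\cup S''$, where $S'$ and $S''$ are independent samples with the same rate $\rho\ge1/(16k)$. With probability at least $1-ne^{-q\rho}$, every node $u$ has a neighbor $f(u)\in S'$. Fix such an $S'$.

For each $s\in S'$, attach to $K$ a new terminal adjacent to $N(s)$. No two terminals are separated by fewer than $q$ nodes of $K$. By Fact 3, we can partition $K$ into trees so that, for every bipartition of $S'$, at least $q$ trees contain neighbors of both sides. Root the trees, and define a hypergraph on $S'$ with hyperedges
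$$e_v=(N(v)\cap S')\cup\{f(u):u\text{ is a child of }v\},\qquad v\in V(K).$$
The hyperedges of a child and its parent intersect. So each of those $q$ trees supplies a hyperedge that crosses the bipartition.

Let the hyperedges arrive at independent exponential times of rate 1. While there are $z\ge2$ components, each of them is left by at least $q$ hyperedges. A hyperedge meeting $j\ge2$ components decreases $z$ by $j-1\ge j/2$. Thus $z$ decreases at expected rate at least $qz/2$, and $\mathbb E[z-1]\le ne^{-q\tau/2}$ at time $\tau$. It follows that a sample of the hyperedges with rate $\rho/2$ is disconnected with probability at most $ne^{-q\rho/4}$.

If $\{e_v:v\in S''\}$ has a cut of size less than $r$, then discarding each hyperedge with probability $1/2$ disconnects it with probability at least $2^{-r}$. Hence such a cut exists with probability at most $2^rne^{-q\rho/4}\le ne^{-q/(128k)}$. Assume that there is none.

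For every $u\notin S$ whose parent $v$ is in $S''$, let $u$ be an edge between the components of $f(u)$ and $v$. Every component of $K[S]$ meets $S'$, so a cut of this multigraph induces a bipartition of $S'$. Suppose that $v\in S''$ and $e_v$ crosses it. Since $N(v)\cap S'$ lies in the component of $v$, some child $u$ of $v$ has $f(u)$ on the other side. Then $u\notin S$, and $u$ is an edge of the cut. Distinct nodes $v$ give distinct edges. ∎

**Proposition 1.** There is a constant $C_1$ with the following property. Let $H$ have a $q$-core $K$ with $n$ nodes, and let $m$ nonnegative weight functions on $H$ be given. If $q\ge C_1(k^2+k\log(nm/\delta))$, then $H$ has a $(\delta,\,C_1\delta^{-1}\log(km))$-balanced connected $k$-partition. Moreover, given distinct nodes $u_1,\dots,u_k$ outside $K$, we can require $u_i\in V_i$.

*Proof.* Set the nodes $u_i$ aside, and color the other nodes in three rounds.

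1. Independently, each node receives each color with probability $1/(8k)$ and otherwise stays uncolored. Let $S_i$ be the set that receives color $i$. Let $M_i$ be a multigraph as in Lemma 1, chosen as a function of $S_i\cap V(K)$, if one exists.
2. For $i=1,\dots,k$, let $U_i$ be the set of uncolored nodes. Give color $i$ to a negatively correlated random set $X_i\subseteq U_i$ whose marginals all equal $\pi_i=1/(8k-i+1)$.
3. Color the remaining set $U_{k+1}$ uniformly and independently.

The set $X_i$ is chosen as follows. Suppose that every cut of $M_i$ has at least $16k$ edges in $U_i$. By Fact 5, these edges contain $8k$ disjoint spanning trees. Applying Fact 6 to their average gives a negatively correlated spanning tree with marginals at most $1/(8k)\le\pi_i$. We take its union with an independent sample that raises every marginal to $\pi_i$. If $M_i$ does not exist or has a smaller cut in $U_i$, we say that color $i$ *fails*, and we sample $X_i$ independently.

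*Connectivity.* Condition on an $S_i$ for which $M_i$ exists, and let $B$ be a cut of $M_i$. Let $\xi$ be the number of its edges outside $U_i$. Round 1 colors each of its edges with probability at most $1/8$, and $\sum_j\pi_j\le1/7$. Applying (A3) to the successive steps gives
$$\mathbb E\,e^{\xi/2}\le\exp\big(0.3(e^{1/2}-1)|B|\big).$$
Hence $\Pr[\xi\ge|B|/2]\le e^{-|B|/20}$. By Fact 5, the sum of these bounds over all cuts is $O\big(\sum_{\alpha\ge1}n^{2\alpha+2}e^{-\alpha r/20}\big)$. Also $r/2\ge16k$ when $C_1$ is large. So with probability at least $0.9$, the conclusions of Lemma 1 hold for all colors and no color fails. In that case, every color class induces a connected subgraph of $K$.

Call a node *bad* if, for some $i$, it has no neighbor in $S_i\cap V(K)$. This happens with probability at most $ke^{-q/(8k)}$. By Markov's inequality, with probability at least $0.9$, no $u_i$ is bad and the bad nodes carry at most a $\delta/(2k)$ fraction of each weight. No node of $K$ is bad. We recolor each bad node with the color of a neighbor in $K$, and we give $u_i$ color $i$. All classes are now connected.

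*Balance.* Let $a$ be one of the weights, and let $A$ be its total without the nodes $u_i$. Put
$$\Delta=\frac{\delta A}{12k}+36\,\delta^{-1}\log(600km)\,\|a\|_\infty .$$
By (A4), with probability at least $0.99$, for every weight, each of the $3k$ sets colored in the three rounds has weight within $\Delta$ of its conditional expectation. By induction,
$$a(U_i)=\frac78\cdot\frac{8k-i+1}{8k}\,A\pm2k\Delta\qquad(1\le i\le k+1).$$
So the three rounds give each color the weight
$$\Big(\frac A{8k}\pm\Delta\Big)+\Big(\frac{7A}{64k}\pm2\Delta\Big)+\Big(\frac{49A}{64k}\pm3\Delta\Big)=\frac Ak\pm6\Delta .$$
The bad nodes and the nodes $u_i$ add at most $\delta\|a\|_1/(2k)+\|a\|_\infty$ to the error. ∎

### 3.2 General Graphs

**Definition 3.** A *coarsening* of a graph is a partition of its nodes into connected sets, called *cells*. Its *quotient* is obtained by contracting each cell to a node.

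We want a coarsening with light cells whose quotient has a small core. Four lemmas are needed, and their proofs are in Appendix B. The first finds an edge that is safe to contract. It is an uncrossing argument of the kind used for contractible edges in [10, 14].

**Lemma 2.** Let $W,Z\subseteq V(H)$, where $H[W]$ has minimum degree at least $2r$. Call a set $A$ a *side* if $A\cap Z=\emptyset$ and both $A$ and $\bar A=V(H)\setminus N[A]$ meet $W$. Suppose that every side has at least $r$ neighbors, and call it *tight* if it has exactly $r$. If $F_0$ is tight and $v\in N(F_0)$, then $v$ has a neighbor $u\in F_0$ such that no tight side has both $u$ and $v$ as neighbors.

The second lemma limits the number of nodes that we will have to protect from being merged.

**Lemma 3.** Let $H$ be $q$-connected with minimum degree at least $8q$, and let $Z_0\subseteq Z\subseteq V(H)$ with $|Z_0|>3q$. Suppose that every node of $Z\setminus Z_0$ lies in a $q$-separator, and that every nonempty set disjoint from $Z$ has more than $2q$ neighbors. Then $|Z|\le5q|Z_0|^3$.

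The last two lemmas handle regions that have no small dense subgraph. Lemma 4 is a version of the expander extraction of Komlós and Szemerédi [17].

**Definition 4.** A graph is an *$m$-expander* if it has minimum degree at least $m$, it is $(m/8)$-connected, and every separation $(A,B)$ with $|A|\le|B|$ has order at least $|A|^{3/4}/8$.

**Lemma 4.** For every integer $m\ge1$, a graph of average degree at least $4m$ has a subgraph that is an $m$-expander.

**Lemma 5.** Let $\beta=8q$ and $t\ge\max\{q,1/\varepsilon,t_0\}$, where $t$ is an integer and $t_0$ is an absolute constant. Let $D$ be a $100\beta$-expander in which every set $X$ of at most $t^{30}$ nodes spans at most $2\beta|X|$ edges. Let $T\subseteq V(D)$ with $|T|\le t$. Give the nodes outside $T$ masses in $[0,\varepsilon]$ with total at most 1. Then $D$ has a coarsening with at most $3t^4$ cells and a $q$-connected quotient, in which each cell has at most one node of $T$ and mass $O(q\varepsilon\log t)$ outside $T$.

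We can now prove the structural theorem.

**Theorem 1.** There is a constant $c$ with the following property. Let $q\ge2$ and $0<\varepsilon\le q^{-3}$, and let $G=(V,E)$ be $4000q$-connected. Let $\mu:V\to[0,\varepsilon]$ be a mass function with $\mu(V)\le1$, and let $R\subseteq V$ with $|R|\le1/\varepsilon$. Then $G$ has a coarsening such that:

1. the quotient has a $q$-core with at most $\varepsilon^{-c}$ nodes;
2. every cell has mass at most $c\sqrt\varepsilon$;
3. the nodes of $R$ lie in distinct cells.

*Proof.* Put $\beta=8q$ and $t=\lceil\varepsilon^{-c_1}\rceil$, where $c_1$ is a large absolute constant.

Choose a maximal family of disjoint $\beta$-connected subgraphs with at most $t^{30}$ nodes each, and call them *small hubs*. By Fact 1, every set $X$ of at most $t^{30}$ remaining nodes spans at most $2\beta|X|$ edges. Among the remaining nodes, choose a maximal family of disjoint $100\beta$-expanders, and call them *large hubs*. All other nodes are *loose*.

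By Lemma 4, every nonempty set of loose nodes contains a node with fewer than $400\beta$ neighbors in that set. All degrees in $G$ are at least $401\beta$. Removing such nodes one at a time and reversing the order, we list the loose nodes so that each has at least $\beta$ neighbors that are in hubs or later in the list.

We modify a graph $H$, initially $G$, by two operations. *Contracting $v$ into* a neighbor $u$ produces a node that is still called $u$ and whose mass is the sum of the two masses. *Parking* a node deletes it from $H$ and makes it a final cell outside the core. A node is *heavy* if its mass exceeds $\varepsilon$.

**Stage 1: the loose nodes.** We keep a set $Z$ of *marked* nodes, no two of which are ever merged. A merged node is marked if one of its constituents was. Initially, we mark $R$ and any $\beta$ nodes. We maintain the following invariants:

* (a) $H$ is $q$-connected and has minimum degree at least $\beta$;
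* (b) every nonempty set of unmarked nodes has at least $3q$ neighbors.

Both hold initially. We process the loose nodes in the order of the list. Before processing a node $v$, we mark all heavy nodes and all nodes in $q$-separators of $H$. Then we apply the first rule that fits.

1. If $v$ is heavy, keep $v$ and mark $\beta$ of its neighbors.
2. If all neighbors of $v$ are marked, keep $v$ if it is marked, and park it otherwise.
3. Contract $v$ into an unmarked neighbor $u$. If $v$ is a neighbor of an unmarked set with exactly $3q$ neighbors, choose $u$ by Lemma 2 with $W=V(H)$ and $r=3q$. Otherwise choose $u$ arbitrarily.

Unmarked nodes lie in no $q$-separator, so both operations preserve $q$-connectivity. Hub nodes and unprocessed loose nodes stay distinct, so each of them keeps $\beta$ neighbors. Every kept node has $\beta$ marked neighbors. This proves (a). A parked node has no unmarked neighbor. A contraction takes one neighbor from a set only if both $u$ and $v$ are its neighbors. So (b) is also preserved.

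Heavy nodes take part in no contraction. Hence all masses stay at most $2\varepsilon$, and at most $1/\varepsilon$ heavy nodes ever appear.

At the end of the stage, let $Z_0$ consist of the nodes whose mark was not created because of a separator. Then $\beta\le|Z_0|=O(q/\varepsilon)$. When a $q$-separator is marked, (b) shows that it separates two marked nodes. Marks are never merged or deleted, so its $q$ marks continue to separate those two marks. Lemma 3 therefore applies and gives $|Z|\le\varepsilon^{-O(1)}$. No more nodes will be marked.

**Stage 2: the light hubs.** Now $H$ consists of the hubs and the kept nodes, which are marked. As long as some hub $D$ has no marked node and has total mass at most $\varepsilon$, we *dissolve* it as follows.

Let $W=V(H)\setminus V(D)$. The graph $H[W]$ has minimum degree at least $\beta$. We use the terms of Lemma 2 with this $W$, with $r=q$, and with the empty set in place of $Z$. While there is a node $v\notin W$, apply the first rule that fits.

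1. If $v\in N(F)$ for a tight side $F$, then $\bar F$ is also tight and $N(\bar F)=N(F)$. Lemma 2 gives neighbors $u\in F$ and $u'\in\bar F$ of $v$, which are nonadjacent. Contract $v$ into the lighter of the two.
2. If $v$ does not represent all of $D$, contract it along an edge of $D$ that leaves it.
3. Contract $v$ into a neighbor that is not heavy. If there is none, park $v$.

Each step preserves the property that all sides have at least $q$ neighbors. So $H$ is $q$-connected again when the dissolution ends. A node parked by rule 3 has at least $q$ neighbors, all heavy. Heavy nodes are never deleted or merged with each other.

We claim that all masses stay at most $8\sqrt\varepsilon$. A node gains at most $\varepsilon$ in one dissolution. Suppose that $z$ is heavy at the start of a dissolution and gains mass in it. The first contraction into $z$ must use rule 1. This contraction gives $z$ a new neighbor that is at least as heavy as $z$ was.

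Now suppose that $z$ ends with mass $x\ge8\varepsilon$. Then it gains mass in at least $x/(4\varepsilon)$ dissolutions at whose start its mass is at least $x/2$. So it has that many distinct neighbors of mass at least $x/2$. Thus $x^2\le8\varepsilon$, and the claim follows.

**Stage 3: the large hubs.** Call the remaining hubs and the kept nodes *units*. Each unit contains a mark or has mass greater than $\varepsilon$, so there are $\varepsilon^{-O(1)}$ units.

For each pair of units, we select at most $2q^2$ of the edges between them. If these edges contain a matching of size $q$, select it. Otherwise fewer than $2q$ nodes cover them; at each of these nodes, select $q$ of the edges, or all of them if there are fewer. In both cases, a set of fewer than $q$ nodes that meets all selected edges meets all edges between the two units.

Let $T$ consist of the marked nodes, the heavy nodes and the ends of the selected edges. Our bound on $|T|$ is $\varepsilon^{-O(1)}$ and does not depend on $c_1$. So we may assume that $|T|\le t$. Apply Lemma 5 to each remaining large hub $D$, with the set $T\cap V(D)$, and contract the resulting cells. Call the resulting graph $K$. It has $\varepsilon^{-O(1)}$ nodes, each of mass at most $8\sqrt\varepsilon+O(q\varepsilon\log t)=O(\sqrt\varepsilon)$. The nodes of $T$ lie in distinct cells.

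Delete fewer than $q$ nodes from $K$, and let $S$ be the set of nodes of $T$ that they contain. Every unit remains connected, except for the kept nodes in $S$, which disappear. The graph $H-S$ is connected, and two units that are adjacent in $H-S$ are joined by a selected edge that avoids $S$. Hence $K$ is $q$-connected. Every parked cell has mass at most $\varepsilon$ and at least $q$ neighbors in $T$. So $K$ is a $q$-core of the quotient. ∎

Combining Theorem 1 with Proposition 1 gives the main result.

**Theorem 2.** There is a constant $C$ with the following property. Let $G=(V,E)$ be $C(k^2+k\log(d/\delta))$-connected, let $p_1,\dots,p_d:V\to\mathbb R$, and let $u_1,\dots,u_k$ be distinct nodes. Then $G$ has a connected $k$-partition with $u_i\in V_i$ such that for all $i$ and $j$,
$$\Big|p_j(V_i)-\frac{p_j(V)}k\Big|\le\frac\delta k\|p_j\|_1+\frac{C\log(kd)}\delta\|p_j\|_\infty .$$
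For fixed $k$, $d$ and $\delta$, such a partition can be found in randomized polynomial time.

*Proof.* It suffices to balance the positive and negative parts of the $p_j$. Let $a_1,\dots,a_m$, with $m\le2d$, be those that are not identically zero. We may assume that $m\ge1$. Put
$$\varepsilon=\Big(\frac\delta{kd}\Big)^{C_2},\qquad q=\big\lceil C_3(k^2+k\log(1/\varepsilon))\big\rceil ,$$
where first $C_3$ and then $C_2$ are chosen large. Then $\varepsilon\le q^{-3}$ and $q=O(k^2+k\log(d/\delta))$.

Let $\nu(v)=\frac1{2m}\sum_ja_j(v)/a_j(V)$. Let $R$ consist of the nodes $u_i$ and the nodes with $\nu(v)>\varepsilon$, so that $|R|\le1/\varepsilon$. Apply Theorem 1 with $\mu=\nu$ outside $R$ and $\mu=0$ on $R$. Every cell $P$ satisfies
$$a_j(P)\le\|a_j\|_\infty+2mc\sqrt\varepsilon\,a_j(V).$$
Removing the cells of the nodes $u_i$ from the core leaves a $(q-k)$-core with at most $\varepsilon^{-c}$ nodes. Apply Proposition 1 to the quotient, with $\delta/2$ in place of $\delta$, and expand the cells. We obtain a connected partition of $G$ whose error for $a_j$ is at most
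$$\frac{\delta}{2k}a_j(V)+\frac{2C_1\log(km)}\delta\Big(\|a_j\|_\infty+2mc\sqrt\varepsilon\,a_j(V)\Big).$$
For large $C_2$, the coefficient of $a_j(V)$ is at most $\delta/k$. The running time is verified in Appendix B. ∎

## 4 Graphs with Many Types of Nodes

Applying Theorem 2 to indicator functions, with $\delta/2$ in place of $\delta$, gives the following. The types may overlap.

**Corollary 1.** There is a constant $C$ such that, in every $C(k^2+k\log(d/\delta))$-connected graph, any $d$ types of size at least $Ck\delta^{-2}\log(kd)$ are split $\delta$-evenly by some connected $k$-partition.

Let $\kappa_\delta(k,d)$ be the least connectivity that guarantees this conclusion for types of this size.

**Corollary 2.** For every fixed $\delta$ there is a constant $C_\delta$ such that, for all $k\ge2$ and $d\ge C_\delta k^2$,
$$\kappa_\delta(k,d)=\Theta(k^2+k\log d).$$
For fixed $k$ and $\delta$, the threshold is $\Theta(\log d)$, even if the types are required to be disjoint and arbitrarily large.

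*Proof.* The upper bound is Corollary 1. Observation 1 gives the lower bound $\Omega(k\log d)$ for disjoint types of any size. Observation 2 with $s=\lfloor d/2\rfloor$ gives $\Omega(k^2)$, since this $s$ meets the size requirement when $d\ge C_\delta k^2$. ∎

For the islanding problem of [22], we apply Theorem 2 to the supply/demand function and the constant function 1.

**Corollary 3.** There is a constant $C$ with the following property. Let $G$ be $C(k^2+k\log(1/\delta))$-connected with $|V|\ge Ck\delta^{-2}\log k$, and let $p:V\to\{-1,+1\}$ satisfy $p(V)=0$. Then $G$ has a connected $k$-partition with $|V_i|=(1\pm\delta)|V|/k$ and $|p(V_i)|\le\delta|V|/k$ for all $i$.

## 5 Conclusion

We showed that connectivity $O(k^2+k\log d)$ allows a graph of any size to be split into $k$ connected parts that approximately preserve the proportions of $d$ types. When $d$ is at least a constant multiple of $k^2$, this order is optimal. Theorem 1 does not refer to partitions, and it may be useful for removing the dependence on $|V|$ from other results on highly connected graphs.

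Several questions remain open. First, our partitions have a relative error $\delta$. For fixed $k$, does connectivity $O(\log d)$ suffice for a purely additive error that depends only on $d$? Second, Observation 2 uses many types, each with fewer than $d$ nodes. Is the threshold $\Theta(k\log d)$ when the types are much larger? Finally, can the partition be found in time polynomial in $k$ and $d$ as well as in $|V|$?

## Appendix A. Definitions and Background

### A.1 Terms from Graph Theory

Logarithms are natural unless a base is shown. For a set $A$ of nodes, $N(A)$ is the set of nodes outside $A$ that have a neighbor in $A$. We write $N[A]=A\cup N(A)$ and $\bar A=V\setminus N[A]$. Note that $N(\bar A)\subseteq N(A)$. The following standard inequalities hold at every node:
$$\mathbf 1_{N(A\cap B)}+\mathbf 1_{N(A\cup B)}\le\mathbf 1_{N(A)}+\mathbf 1_{N(B)},\tag{A1}$$
$$\mathbf 1_{N(A\cap\bar B)}+\mathbf 1_{N(\bar A\cap B)}\le\mathbf 1_{N(A)}+\mathbf 1_{N(B)}.\tag{A2}$$

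A *$q$-separator* is a set of exactly $q$ nodes whose deletion disconnects the graph. A *separation* is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. A *$K_h$ minor* consists of $h$ disjoint, connected, pairwise adjacent *branch sets*.

### A.2 Connectivity, Minors and Flows

**Fact 1** (Mader [19]). A graph of average degree at least $4\beta$ has a $\beta$-connected subgraph.

**Fact 2** (Alon, Seymour and Thomas [1]). An $n$-node graph has a $K_h$ minor or a separation $(A,B)$ of order at most $h^{3/2}n^{1/2}$ with $|A|,|B|\ge n/3$. One of the two can be found in polynomial time.

**Fact 3** (Hind and Oellermann [14]; see also [9]). Let a graph have an independent set of terminals, no two of which are separated by fewer than $q$ nonterminals. Then each edge between nonterminals can be deleted or contracted so that this property is preserved. Consequently, the nonterminals can be partitioned into connected sets so that, for each bipartition of the terminals, at least $q$ of the sets are adjacent to both sides.

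**Fact 4** (Chen et al. [8]). Let a graph have nonnegative node demands and at most $h$ sinks. Suppose that the demands can be routed fractionally to the sinks with load at most $L$ at every node, where the load is the node's demand plus its incoming flow. Then there are disjoint connected sets, one containing each sink, that cover all nodes of positive demand and have demand at most $L(1+\log h)$ each. They can be found in polynomial time.

**Fact 5** (Nash-Williams [21], Tutte [23]; Karger and Stein [16]). An $r$-edge-connected multigraph on at most $n$ nodes has $\lfloor r/2\rfloor$ edge-disjoint spanning trees. For every integer $\alpha\ge1$, it has $O(n^{2\alpha})$ cuts of size at most $\alpha r$.

### A.3 Negative Correlation

A random set $X$ with marginals $x_v=\Pr[v\in X]$ is *negatively correlated* if, for every set $B$,
$$\Pr[B\subseteq X]\le\prod_{v\in B}x_v\quad\text{and}\quad\Pr[B\cap X=\emptyset]\le\prod_{v\in B}(1-x_v).$$
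Conditioning on the added elements shows that a union with an independent sample preserves this property.

**Fact 6** (Chekuri, Vondrák and Zenklusen [7]). Every convex combination of spanning trees is the vector of marginals of a negatively correlated random spanning tree, which can be sampled in polynomial time.

Let $X$ be negatively correlated and let $a\ge0$. Expanding the product $\prod_{v\in X}e^{\theta a(v)}$ gives, for every real $\theta$,
$$\mathbb E\,e^{\theta a(X)}\le\prod_v\big(1+x_v(e^{\theta a(v)}-1)\big).\tag{A3}$$
So Bernstein's inequality [2] holds as for independent variables. If $\mathbb E\,a(X)\le\lambda$, $0<\eta\le1$ and $L>0$, it gives
$$\Pr\big[\,|a(X)-\mathbb E\,a(X)|>\eta\lambda+3\eta^{-1}L\|a\|_\infty\big]\le2e^{-L}.\tag{A4}$$

## Appendix B. Missing Proofs from Section 3

**Proof of Lemma 2.** Let $F\subseteq F_0$ be a minimal tight side with $v\in N(F)$, and let $u\in F$ be a neighbor of $v$. Suppose that $F'$ is tight and $u,v\in N(F')$.

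By the degree assumption, each of $F,\bar F,F',\bar F'$ contains more than $r$ nodes of $W$. So each contains a node of $W$ outside $N(F)\cup N(F')$. It follows that either both $F\cap F'$ and $\bar F\cap\bar F'$ meet $W$, or both $F\cap\bar F'$ and $\bar F\cap F'$ meet $W$.

In the first case, $F\cap F'$ and $F\cup F'$ are sides. Each has at least $r$ neighbors, so (A1) holds with equality at every node. Thus $F\cap F'$ is tight and has $v$ as a neighbor. In the second case, (A2) gives the same conclusion for $F\cap\bar F'$. Neither set contains $u$, which contradicts the minimality of $F$. ∎

**Proof of Lemma 3.** We first claim that *every nonempty set $A$ with $|N(A)|\le2q$ meets $Z_0$.*

Let $A$ be a minimal counterexample. It contains a node of $Z\setminus Z_0$, so it meets a $q$-separator $S$. Split $V(H)\setminus S$ into nonempty sets $B$ and $B'$ with no edge between them. Since $\bar A$ contains more than $q$ nodes of $Z_0$, we may assume that it meets $B'$. Then $|N(A\cup B)|\ge q$, and (A1) gives $|N(A\cap B)|\le2q$. By minimality, $A\cap B=\emptyset$.

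The degree assumption gives $|B|>2q$, so $\bar A$ also meets $B$. By the same argument, $A\cap B'=\emptyset$. Hence $A\subseteq S$ and $|N[A]|\le3q$, contrary to the degree assumption. This proves the claim. In particular, every $q$-separator separates two nodes of $Z_0$.

Fix $a,b\in Z_0$. In this proof, call $A$ *tight* if $a\in A$, $b\in\bar A$ and $|N(A)|=q$. Let $U$ be the union of the neighborhoods of all tight sets. It suffices to show that $|U|\le4q|Z_0|$. Tight sets are closed under union and intersection, and they satisfy (A1) with equality.

For $y\in U$, let $A_y$ be a smallest tight set with $y\in N(A_y)$. If $y\in A_x$, then equality in (A1) gives $y\in N(A_x\cap A_y)$, and so $|A_y|<|A_x|$. List $U$ as $y_1,\dots,y_\ell$ by nondecreasing $|A_y|$, and put $B_i=A_{y_1}\cup\dots\cup A_{y_i}$. These sets form a chain of tight sets with $y_i\in N(B_i)$.

The nodes outside $U$ are covered by the disjoint sets $B_1$, $\bar B_\ell$ and $\bar B_i\cap B_{i+1}$, each of which has at most $2q$ neighbors. By the claim, at most $|Z_0|$ of these sets are nonempty. So at most $2q|Z_0|$ nodes of $U$ have a neighbor outside $U$.

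Now order the nodes $y\in U$ by the first index $i$ with $y\in N(B_i)$. The earlier neighbors of $y$ in $U$ lie in $N(B_{i-1})\cup N(B_i)$, where $B_0=\emptyset$. Thus $U$ spans at most $2q|U|$ edges. Counting degrees gives $8q(|U|-2q|Z_0|)\le4q|U|$, as required. ∎

**Proof of Lemma 4.** For $x\ge m$, let $\phi(x)=2x-m^{1/4}x^{3/4}$. Then $x\le\phi(x)\le2x$ and $\phi'(x)\ge1$. Choose a subgraph $D$ with $n\ge m$ nodes and at least $m\phi(n)$ edges, with $n$ minimum. Then $n>2m$, and by minimality every degree exceeds $m(\phi(n)-\phi(n-1))\ge m$.

Consider a separation of order $s$ with sides of sizes $a\le b$. If $b=n$, then $s=a$ and there is nothing to prove. Otherwise $m<a\le b<n$, and minimality gives $\phi(n)<\phi(a)+\phi(b)$. We have $a+b=n+s$ and $n^{3/4}\le(a+b)^{3/4}\le b^{3/4}+\frac34a^{3/4}$. Hence
$$2s>m^{1/4}\big(a^{3/4}+b^{3/4}-n^{3/4}\big)\ge m^{1/4}a^{3/4}/4 .$$
This gives both $s\ge a^{3/4}/8$ and $s\ge m/8$. ∎

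**Proof of Lemma 5.** Put $n_0=t^{30}$, $h=2t^4$ and $M=\lceil3q(1+\log h)\rceil\le t^2$. Every set $B$ with $|B|\le n_0/20$ satisfies
$$|N[B]|\ge20|B|,\tag{B1}$$
since otherwise $N[B]$ would span at least $50\beta|B|$ and at most $40\beta|B|$ edges.

*Step 1: growing short paths.* Let $I$ be maximal subject to $|I|\le n_0/20$ and $|T\cup N[I]|\le|T|+4|I|$. Put $Y=T\cup N[I]$. By (B1), $|I|\le t/16$ and $|Y|\le2t$.

From each $y\in Y\setminus I$ we grow a path $P_y$ with $M$ nodes, by the method of Friedman and Pippenger [11]. The paths will be disjoint from each other and from $I$. Let $X$ be the union of $Y$ and the current paths, so that always $|X|\le t^4$. Let $g(v)=3$ if $v$ has a successor on a path, and $g(v)=4$ otherwise. We maintain
$$|N[B]\setminus X|\ge g(B)\quad\text{for all }B\subseteq V(D)\setminus I\text{ with }|B|\le n_0/40.\tag{B2}$$
This holds initially by the maximality of $I$.

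Call $B$ *critical* if equality holds in (B2). By (B1), a critical set has at most $|X|/16$ nodes. Since $|N[B]\setminus X|$ is submodular in $B$, a union of critical sets is critical. To extend a path that ends at $v$, let $B^*$ be the union of all critical sets that do not contain $v$. By (B2) for $B^*\cup\{v\}$, the node $v$ has a neighbor outside $X\cup N[B^*]$. Append it to the path. If $v\in B$, the right side of (B2) drops by one and the left side by at most one. If $v\notin B$, the left side drops only when $B$ is not critical. So (B2) is preserved.

When all paths are complete, let $D'=D-X$. By (B2), each $P_y$ has at least $M$ neighbors in $D'$. Choose $M$ of them and call them *ports*.

*Step 2: a giant component and a clique minor.* Let $S\subseteq V(D')$ with $|S|\le h$. Since $D$ is an expander, every component of $D'-S$ other than a largest one has at most $(8|X\cup S|)^{4/3}\le t^6$ nodes. By (B2), a union of such components with at most $n_0/40$ nodes has at most $|S|/3$ nodes. Adding the components one at a time, we conclude:
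$$\text{one component of }D'-S\text{ contains all but at most }4|S|/3\text{ nodes of }D'.\tag{B3}$$
In particular, $D'$ is connected.

The graph $D$ has more than $2\beta$ edges per node, so it has $n>t^{30}$ nodes. Since $(3t^4)^{3/2}n^{1/2}<(n/3)^{3/4}/8$, Fact 2 gives a $K_{3t^4}$ minor in $D$. Discarding the branch sets that meet $X$, we obtain a $K_h$ minor in $D'$.

*Step 3: routing to the minor.* Give each port demand 1, and give every other node of $D'$ a demand equal to its mass divided by $\varepsilon$. Each demand is at most 1, and the total $\sigma$ is at most $t+2tM\le h/2$. Let every node have capacity 2, and let every branch set absorb at most one unit in total, at any of its nodes.

We claim that all demand can be routed. Otherwise, by the max-flow min-cut theorem, there is a cut of capacity less than $\sigma$. It consists of some sources, a set $S$ of nodes and a set $J$ of branch sets, with $|S|<h/4$ and $|J|<h/2$. By (B3), some branch set outside $J$ lies in the giant component of $D'-S$. So all sources in that component belong to the cut. Its capacity is therefore at least $(\sigma-4|S|/3)+2|S|\ge\sigma$, a contradiction.

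Take a feasible flow of minimum total length. No flow leaves a node of an unsaturated branch set, since some of it could be absorbed there instead. At most $h/2$ branch sets are saturated. Match them to distinct unsaturated ones. Forward the unit absorbed by each saturated set along a spanning tree of that set and into its partner.

Contract each unsaturated branch set to a sink. All loads are now at most 3. By Fact 4, there are disjoint connected sets, one containing each sink, that cover all demand and have demand at most $3(1+\log h)\le M/q$ each. Since $D'$ is connected, we can extend them to a coarsening of $D'$. It has at least $h/2>q$ cells, and they are pairwise adjacent.

*Step 4: the quotient.* As further cells, take the paths $P_y$ and the single nodes of $I$. There are at most $h+2t\le3t^4$ cells. Each has at most one node of $T$ and mass at most $M\varepsilon$ outside $T$. A cell of $D'$ contains at most $M/q$ ports, so each $P_y$ is adjacent to at least $q$ cells of $D'$.

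Delete fewer than $q$ cells. The surviving cells of $D'$ and the surviving paths lie in one component. Let $x\in I$ survive. Since $D$ is $q$-connected, it has a path from $x$ to $V(D)\setminus I$ that avoids the nodes of $Y$ in deleted cells. The first node of this path outside $I$ is in $Y\setminus I$, so it lies on a surviving $P_y$. Hence the quotient is $q$-connected. ∎

**Running time in Theorem 2.** For fixed $k$, $d$ and $\delta$, the parameters $q$, $\varepsilon$ and $t$ are constants. The small hubs, the separators and tight sides in Stages 1 and 2, and the sets in Step 1 above can all be found by enumerating node sets of bounded size. The flow computations and the sampling take polynomial time.

It remains to find the large hubs. We use their separation inequality only for separations of bounded order that split off one component, and for the separation returned by Fact 2. These can all be tested in polynomial time. If one of them violates the inequality, or if the degree or connectivity condition fails, the proof of Lemma 4 yields a smaller subgraph with $n\ge m$ nodes and at least $m\phi(n)$ edges. So at most $|V|$ iterations produce a subgraph with all the properties that we use. ∎

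## References

[1] N. Alon, P. Seymour, R. Thomas. A separator theorem for graphs with an excluded minor and its applications. *STOC*, 1990.

[2] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[3] G. Călinescu, C. Chekuri, J. Vondrák. Disjoint bases in a polymatroid. *Random Structures & Algorithms* 35, 2009.

[4] K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, F. Kuhn. Tight bounds on vertex connectivity under sampling. *ACM Trans. Algorithms* 13(2), 2017.

[5] K. Censor-Hillel, M. Ghaffari, F. Kuhn. A new perspective on vertex connectivity. *SODA*, 2014.

[6] L. S. Chandran, Y. K. Cheung, D. Issac. Spanning tree congestion and computation of generalized Győri–Lovász partition. *ICALP*, 2018.

[7] C. Chekuri, J. Vondrák, R. Zenklusen. Dependent randomized rounding for matroid polytopes and applications. arXiv:0909.4348; conference version in *FOCS*, 2010.

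[8] J. Chen, R. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram, A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *J. ACM* 54(4), 2007.

[9] J. Cheriyan, M. Salavatipour. Packing element-disjoint Steiner trees. *ACM Trans. Algorithms* 3(4), 2007.

[10] Y. Egawa. Contractible edges in $n$-connected graphs with minimum degree greater than or equal to $[5n/4]$. *Graphs Combin.* 7, 1991.

[11] J. Friedman, N. Pippenger. Expanding graphs contain all small trees. *Combinatorica* 7, 1987.

[12] E. Győri. On division of graphs to connected subgraphs. *Combinatorics (Keszthely, 1976)*, 1978.

[13] M. T. Hajiaghayi, M. JafariRaviz, A. Kaviani, S. Mohammadkhani. Breaking the exponential barrier: the first polynomial-time algorithm for the Győri–Lovász theorem. arXiv:2608.30945, 2026.

[14] H. R. Hind, O. Oellermann. Menger-type results for three or more vertices. *Congr. Numer.* 113, 1996.

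[15] T. Ishii, K. Iwata, H. Nagamochi. Bisecting a 4-connected graph with three resource sets. *Discrete Appl. Math.* 155, 2007.

[16] D. Karger, C. Stein. A new approach to the minimum cut problem. *J. ACM* 43, 1996.

[17] J. Komlós, E. Szemerédi. Topological cliques in graphs II. *Combin. Probab. Comput.* 5, 1996.

[18] L. Lovász. A homology theory for spanning trees of a graph. *Acta Math. Acad. Sci. Hungar.* 30, 1977.

[19] W. Mader. Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte. *Abh. Math. Sem. Univ. Hamburg* 37, 1972.

[20] H. Nagamochi, T. Jordán, Y. Nakao, T. Ibaraki. Convex embeddings and bisections of 3-connected graphs. *Combinatorica* 22, 2002.

[21] C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. *J. London Math. Soc.* 36, 1961.

[22] S. Soltan, M. Yannakakis, G. Zussman. Doubly balanced connected graph partitioning. arXiv:1607.06509, 2016.

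[23] W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors. *J. London Math. Soc.* 36, 1961.
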